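\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\um}{\chi_{\mathrm{iUMo}}}

\newenvironment{proof}
{\noindent{\bf Proof.}\ }%
{\hfill$\Box$\par\bigskip}

\title{Outerplanar graphs have unique-maximum neighborhood colorings with four colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A unique-maximum neighborhood coloring of a graph assigns positive integers to the vertices so that, in every non-empty open neighborhood, the largest color occurs exactly once. We prove that four colors suffice for all graphs with no $K_4$-minor, which determines the optimal number of colors for outerplanar graphs.
\end{abstract}

\section{Introduction}

Conflict-free colorings were introduced by Even, Lotker, Ron and Smorodinsky \cite{ELRS} as a model for frequency assignment. In such a coloring of a hypergraph, every hyperedge contains a color that it does not repeat. If the colors are integers and the largest color of each hyperedge is not repeated, the coloring is called \emph{unique-maximum}. A much studied case is that of the hypergraphs formed by the neighborhoods in a graph, see e.g.~\cite{AAD,FLRS}.

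All our graphs are finite and simple. A \emph{unique-maximum neighborhood coloring} of a graph $G$ with $k$ colors is a map $c:V(G)\to\{1,\dots,k\}$ such that, for every non-isolated vertex $v$, the largest color given to a neighbor of $v$ is given to exactly one neighbor of $v$. Adjacent vertices may receive the same color. Following Fabrici, Lu\v zar, Rindo\v sov\'a and Sot\'ak \cite{FLRS}, we write $\um(G)$ for the least $k$ for which such a coloring exists. The subscript stands for improper, unique-maximum and open.

Fabrici et al.~\cite{FLRS} studied this parameter for planar and outerplanar graphs. They showed that its maximum over planar graphs lies between $5$ and $10$. Sedlar and \v Skrekovski \cite{SS} recently lowered the upper bound to $8$, and to $6$ for planar graphs with no vertex of degree two.

For outerplanar graphs, five colors are known to be enough \cite{FLRS}. The proof is greedy: a vertex of degree two only has to avoid the colors of its two neighbors and the largest colors that they already see. The resulting coloring is proper, and for proper colorings the bound is attained by the $5$-cycle. When the coloring need not be proper, the best known example requires four colors, and it was left open in \cite[Theorem 1.2(c)]{FLRS} whether the correct value is four or five.

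In this paper, we show that it is four, and that this remains true in the larger class of graphs with no $K_4$-minor. Our argument does not settle the corresponding problem for planar graphs.

\section{Main result}

A \emph{$2$-tree} is a graph whose vertices can be listed as $v_1,\dots,v_n$, with $n\ge 2$, so that $v_1v_2$ is an edge and every $v_i$ with $i\ge 3$ has exactly two neighbors among $v_1,\dots,v_{i-1}$, these two being adjacent. We call them the \emph{parents} of $v_i$. A graph with at least two vertices has no $K_4$-minor if and only if it is a spanning subgraph of a $2$-tree \cite{WC}; see also \cite[Section 7.3]{Di}.

\begin{theorem}
If a graph $G$ has no $K_4$-minor, then $\um(G)\le 4$.
\label{th:main}
\end{theorem}

\begin{proof}
We follow the greedy scheme of \cite{FLRS}, but with only four colors. When all four are forbidden at a vertex, we create a tie in the neighborhood of one of its parents on purpose. We then break this tie at once, by giving a larger color to a later vertex.

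We may assume that $G$ has at least two vertices. Let $T$ be a $2$-tree that contains $G$ as a spanning subgraph, and let $v_1,\dots,v_n$ be its vertices, listed as above. Parents are always taken in $T$, whereas neighbors and adjacency refer to $G$ unless we say otherwise.

A set $U\subseteq V(G)$ is \emph{closed} if it contains $v_1$, $v_2$ and the parents of each of its other vertices. If $U$ is closed and $w\notin U$, then every later vertex adjacent to $w$ in $T$ has $w$ as a parent, and so lies outside $U$. This gives the following property.
\begin{itemize}
\item[($*$)] If $U$ is closed and $w\notin U$, then every vertex of $U$ adjacent to $w$ in $T$ is a parent of $w$.
\end{itemize}
A coloring $c:U\to\{1,2,3,4\}$ of a closed set $U$ is \emph{good} if:
\begin{itemize}
\item[(a)] for every $x\in U$ that has a neighbor in $U$, the largest color on the neighbors of $x$ in $U$ occurs on exactly one of them;
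\item[(b)] whenever a vertex $z\notin U$ has both parents in $U$ and is adjacent to both, these parents have different colors.
\end{itemize}
For $x\in U$, let $\mu(x)$ be the largest color on the neighbors of $x$ in $U$, with $\mu(x)=0$ if there is no such neighbor.

Setting $c(v_1)=1$ and $c(v_2)=2$ gives a good coloring of $\{v_1,v_2\}$, and a good coloring of $V(G)$ is a unique-maximum neighborhood coloring. Hence, it is enough to extend any good coloring $c$ of a closed set $U\ne V(G)$ to a good coloring of a larger closed set.

Let $w$ be the first vertex of the list that is not in $U$, and let $u$ and $v$ be its parents. Both belong to $U$, so $U\cup\{w\}$ is closed. We say that a vertex $x\in\{u,v\}$ is \emph{linked} if some vertex $z_x$ has parents $x$ and $w$ and is adjacent to both of them. Such a vertex $z_x$ is not in $U$, because $w$ is not. For each $x\in\{u,v\}$, we \emph{forbid} at $w$
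\begin{itemize}
\item the color $\mu(x)$, if $x$ is adjacent to $w$ and $\mu(x)\ne 0$;
\item the color $c(x)$, if $x$ is linked.
\end{itemize}

Suppose first that some color is not forbidden, and give it to $w$. By ($*$), the neighbors of $w$ in $U$ are among $u$ and $v$. If both are neighbors of $w$, then their colors differ by (b). Thus (a) holds at $w$. If $x\in\{u,v\}$ is adjacent to $w$, then $c(w)\ne\mu(x)$. So either the old maximum at $x$ stays unique or $c(w)$ is a new unique maximum, and (a) holds at $x$. No other vertex of $U$ has gained a colored neighbor. Finally, the two parents of any vertex are adjacent in $T$. By ($*$), the only new instances of (b) therefore concern pairs $\{x,w\}$ with $x\in\{u,v\}$ linked, and for these we have $c(w)\ne c(x)$. The coloring of $U\cup\{w\}$ is good.

Suppose now that all four colors are forbidden. Then $u$ and $v$ are both linked and both adjacent to $w$, and
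$$\{c(u),\mu(u),c(v),\mu(v)\}=\{1,2,3,4\}.$$
Here and below, $\mu$ refers to the coloring of $U$. Let $m=3$ if one of $u$ and $v$ has color $4$, and let $m=4$ otherwise. Since the four values above are distinct, there is a vertex $x\in\{u,v\}$ with $m\notin\{c(x),\mu(x)\}$. Let $y$ be the other parent of $w$.

Observe that $\mu(x)<m$. This is clear if $m=4$. If $m=3$, then $4$ is one of $c(u)$ and $c(v)$, so $\mu(x)$ is neither $3$ nor $4$. We now put $z=z_x$ and set
$$c(w)=\mu(x)\qquad\mbox{and}\qquad c(z)=m.$$
The set $U'=U\cup\{w,z\}$ is closed. By ($*$), applied first to $w$ and then to $z$, the only edges of $T$ that lie inside $U'$ but not inside $U$ are $wx$, $wy$, $zx$ and $zw$. All four are edges of $G$. Each of them has ends of different colors, because $\mu(x)\notin\{c(x),c(y)\}$ and $m\notin\{c(x),\mu(x)\}$. Consequently, (b) holds for $U'$.

It remains to check (a) at $x$, $y$, $z$ and $w$, since no other vertex of $U'$ has gained a colored neighbor.
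\begin{itemize}
\item The neighbors of $x$ in $U\cup\{w\}$ have colors at most $\mu(x)<m$. So $z$ carries the unique maximum at $x$.
\item The only new colored neighbor of $y$ is $w$, and $c(w)=\mu(x)\ne\mu(y)$. So the maximum at $y$ is unique.
\item The neighbors of $z$ in $U'$ are $x$ and $w$, and their colors differ.
\item The neighbors of $w$ in $U'$ are $u$, $v$ and $z$. Since $c(u)\ne c(v)$, the choice of $m$ ensures that exactly one of them has color $4$.
\end{itemize}
Hence, the coloring of $U'$ is good, and the theorem follows.
\end{proof}

Outerplanar graphs have no $K_4$-minor, and Fabrici et al.~\cite{FLRS} constructed an outerplanar graph $G$ with $\um(G)=4$. The bound of Theorem~\ref{th:main} is therefore attained in both classes.

\begin{corollary}
The maximum of $\um(G)$ over all outerplanar graphs $G$, and also over all graphs $G$ with no $K_4$-minor, is equal to $4$.
\end{corollary}

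\end{document}
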